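\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\La}{\Lambda}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Large deviations for the largest critical cluster]
{A short proof of the large deviation bounds for the largest cluster in
critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiss showed that the largest critical percolation cluster in a box of side
length $n$ has more than $n^d\pi(n/u)$ vertices with probability at most
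$C\exp(-cu^d)$, where $\pi$ is the one-arm probability, and that this is sharp
for $d=2$. He assumed quasi-multiplicativity and a power-law lower bound on
ratios of one-arm probabilities. We replace his multi-point estimates and
counting argument by an induction on the scale which takes a few lines and uses
only independence and H\"older's inequality. Quasi-multiplicativity is not
needed.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $\PP$ be the law of critical bond percolation on $\ZZ^d$, $d\geq2$;
background on the model can be found in \cite{Gri99}. For real $r\geq0$ put
\[
  \La_r:=[-r,r]^d\cap\ZZ^d,\qquad \La_r(v):=v+\La_r .
\]
The boundary $\partial A$ of a set $A$ consists of the vertices outside $A$ with
a neighbour in $A$. We write $A\leftrightarrow B$ if an open path, possibly of
length zero, joins $A$ to $B$. For $1\leq r\leq R$ let
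\[
  \pi(r,R):=\PP(\partial\La_r\leftrightarrow\partial\La_R),\qquad
  \pi(R):=\pi(1,R),
\]
and set $\pi(r):=1$ for $r<1$. We study the largest connected component
$\calC_n^{(1)}$ of the open subgraph of $\La_n$, together with the set
\[
  \calV_n:=\{v\in\La_n : v\leftrightarrow\partial\La_{2n}\}.
\]
The following hypothesis is in force throughout.

\begin{assum}\label{assu:1arm}
For some $C_1>0$ and $\alpha<d$, we have $\pi(R)/\pi(r)\geq C_1(R/r)^{-\alpha}$
whenever $1\leq r\leq R$.
\end{assum}

Requiring this only for integer radii changes nothing but the value of $C_1$.
The assumption is known to hold for $d=2$, see \cite{BCKS99}.

Under a hypothesis of this form, Borgs, Chayes, Kesten and Spencer
\cite[Proposition 6.3]{BCKS99} proved that $|\calC_n^{(1)}|/(n^d\pi(n))$ has an
exponential tail, uniformly in $n$. Kiss \cite[Theorems 2 and 3]{Kiss14} found
the correct order of this tail. He assumed in addition the
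quasi-multiplicativity bound $\pi(k,l)\pi(l,m)\leq C\pi(k,m)$. His proof, based
on \cite{KMS15}, attaches a tree of merging balls to each $k$-point set, bounds
the probability that the set lies in $\calV_n$ in terms of the merging radii,
counts the sets with given radii, and sums over the radii.

We prove his bounds without these steps and without quasi-multiplicativity. To
pass between two normalisations of the threshold we refer to the property
\begin{equation}\label{eq:decay}
  \lim_{L\to\infty}\ \sup_{r\geq1}\frac{\pi(Lr)}{\pi(r)}=0 .
\end{equation}
It holds for $d=2$ by Lemma \ref{lemma:RSW}, and also for $d=3$ and $d\geq11$,
see Remark \ref{rem:dim}).

\begin{thm}\label{thm:main}
Let $d\geq2$ and let Assumption \ref{assu:1arm} hold. In each of the following
statements there are positive constants $c_i$ for which the bound is valid for
all $n\in\NN$ and $1\leq u\leq n$.
\begin{enumerate}[(a)]
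\item With constants depending only on $d$, $C_1$ and $\alpha$,
\[
  \PP\bigl(|\calC_n^{(1)}|\geq|\La_n|\,\pi(n/u)\bigr)\leq c_1\exp(-c_2u^d).
\]
\item If \eqref{eq:decay} holds, in particular if $d=2$, then
\[
  \PP\bigl(|\calC_n^{(1)}|\geq n^d\pi(n/u)\bigr)\leq c_1\exp(-c_2u^d).
\]
\item If $d=2$, then
\[
  \PP\bigl(|\calC_n^{(1)}|\geq n^2\pi(n/u)\bigr)\geq c_3\exp(-c_4u^2).
\]
\end{enumerate}
\end{thm}

The moment bound which is the main step of \cite{Kiss14} comes out as a
by-product.

\begin{thm}\label{thm:arms}
Under Assumption \ref{assu:1arm} there is $c_5=c_5(d,C_1,\alpha)$ such that
\[
  \EE\binom{|\calV_n|}{k}\leq\bigl(c_5\,n^d\pi(n/\sqrt[d]{k})/k\bigr)^k
  \qquad\text{for all integers } n,k\geq1 .
\]
Moreover, parts (a) and (b) of Theorem \ref{thm:main} hold with $\calV_n$ in
place of $\calC_n^{(1)}$.
\end{thm}

\begin{rems*}
\begin{enumerate}[i)]
\item In terms of the side length $N=2n+1$ of the box, part (a) reads
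$\PP(|\calC_n^{(1)}|\geq N^d\pi(N/u))\leq c_1\exp(-c_2u^d)$, after a change of
constants. Part (b) is the same inequality with the radius in place of the side
length. The abstract of \cite{Kiss14} speaks of the side length, while its
theorems are written with the radius and do not list \eqref{eq:decay} as a
hypothesis.

The proof there needs \eqref{eq:decay} all the same. It reaches the threshold
$Kn^d\pi(n/u)$ with a large constant $K$, and then removes $K$ by an appeal to
Assumption \ref{assu:1arm}. But absorbing $K$ into $u$ requires an \emph{upper}
bound on $\pi(Lr)/\pi(r)$. Thus Theorem \ref{thm:main} contains, in every
dimension, what that argument establishes, and improves $K$ to $(2+1/n)^d$. For
$4\leq d\leq10$ we do not know how to remove this last factor without assuming
\eqref{eq:decay}.

\item \label{rem:dim} For $d=3$, the preprint \cite[Theorem 1.1]{GLZ26} gives
$c(r/R)^a\leq\pi(R)/\pi(r)\leq C(r/R)^\kappa$ with $0<\kappa\leq a<1$. For
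$d\geq11$, $\pi(r)$ is of order $r^{-2}$ \cite{KN11,FH17}. (These papers use arms
from a single vertex, which is equivalent by \eqref{eq:theta} below.) In both
cases Assumption \ref{assu:1arm} and \eqref{eq:decay} follow. So (b) applies in
every dimension in which, to our knowledge, Assumption \ref{assu:1arm} has been
verified. Our proofs do not use these results.

\item In the arXiv version of \cite{Kiss14}, the event in the lower bound is
printed with $\leq$. The abstract and the proof show that (c) is meant. The
restriction $u\leq n$ is the range in which $\pi(n/u)$ is defined there.

\item The conclusion of our key Proposition \ref{prop:exp} goes back to the
moment estimates of \cite[Lemma 6.1]{BCKS99}. Our contribution is its proof by
induction, and the observation that the same inequality which drives the
induction then gives the sharp tail. That inequality, Lemma \ref{lemma:holder},
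is a standard device for sums of locally dependent variables
\cite{Hoe63,Jan04}. The idea of controlling the largest cluster by arm counts on
smaller scales comes from \cite{BCKS99}. For (c) we glue arms with an RSW net,
as in \cite{Kiss14}; see also \cite{vdBC12}.

\item Hutchcroft \cite{Hut21} obtained an exponential tail for the largest
cluster, relative to its typical size, on any graph by means of the BK
inequality. Guo, Li and Zeng \cite[Theorem 1.2]{GLZ26} proved a superexponential
tail for the cluster of the origin in $\ZZ^3$ conditioned on a long arm. They
estimate all moments, using disjoint arms up to nearest-neighbour distances. In
the proof of our upper bounds, the only moment that is computed is the first.
\end{enumerate}
\end{rems*}

\subsection*{Organization of the paper}
Section \ref{sec:pre} introduces the arm counts and bounds their exponential
moments. Theorem \ref{thm:arms} is deduced in Section \ref{ssec:arms}, and the
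upper and lower bounds of Theorem \ref{thm:main} in Sections \ref{ssec:upper}
and \ref{ssec:lower}.

\section{Notation and preliminaries}\label{sec:pre}

In this section $1\leq r\leq R$ are real. Note that
$2R^d\leq|\La_R|\leq(3R)^d$. With $s(r):=r^d\pi(r)$ and $\beta:=d-\alpha>0$,
Assumption \ref{assu:1arm} becomes
\begin{equation}\label{eq:growth}
  s(R)\geq C_1(R/r)^\beta s(r).
\end{equation}

A vertex $v$ \emph{has an $r$-arm} if $v\leftrightarrow\partial\La_r(v)$, that
is, if its cluster in $\ZZ^d$ is not contained in $\La_r(v)$. This event depends
only on the edges with an endpoint in $\La_r(v)$. Let $\theta(r)$ be its
probability, and let
\[
  N_r(A):=\#\{v\in A: v\text{ has an $r$-arm}\}.
\]
This count is increasing in $A$ and decreasing in $r$.

The event $\{\partial\La_1\leftrightarrow\partial\La_r\}$ is necessary for the
origin to have an $r$-arm, and does not depend on the edges with an endpoint in
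$\La_1$. It is sufficient when these edges are all open, while there is no arm
when they are all closed. Hence, for some $\eta=\eta(d)\in(0,1)$,
\begin{equation}\label{eq:theta}
  \eta\,\pi(r)\leq\theta(r)\leq(1-\eta)\pi(r).
\end{equation}

\subsection{The induction on the scale}

Put $\ell:=2\lfloor r\rfloor+1$. The boxes $\La_r(\ell z)$, $z\in\ZZ^d$,
partition $\ZZ^d$; we call them \emph{$r$-tiles}. Since $\ell\geq r$, at most
$(5R/r)^d$ of them meet $\La_R$.

\begin{lemma}\label{lemma:holder}
For every real $t$,
\[
  \log\EE e^{tN_r(\La_R)}\leq
  2^{-d}\sum_Q\log\EE e^{2^dtN_r(Q\cap\La_R)},
\]
where $Q$ runs over the $r$-tiles meeting $\La_R$.
\end{lemma}

\begin{proof}
Split the tiles $\La_r(\ell z)$ into $2^d$ classes according to $z$ modulo $2$.
The variable $N_r(Q\cap\La_R)$ depends only on edges with an endpoint within
sup-distance $2\lfloor r\rfloor$ of the centre of $Q$. Centres in one class are
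at least $4\lfloor r\rfloor+2$ apart, so the variables in one class are
independent. Apply H\"older's inequality to the product over the $2^d$ classes,
and factorise within each class.
\end{proof}

The next proposition is the heart of the proof. If a nonnegative variable has a
bounded exponential moment and a tiny mean, then its exponential moment at half
the rate is very close to $1$. This pays for the number of tiles in Lemma
\ref{lemma:holder}. The loss in the rate does not depend on that number, and is
recovered from the growth of $s$.

\begin{prop}\label{prop:exp}
There is $\eps=\eps(d,C_1,\alpha)\in(0,1)$ such that
$Y_r:=\eps N_r(\La_r)/s(r)$ satisfies $\EE e^{Y_r}\leq e$ for all $r\geq1$.
\end{prop}

\begin{proof}
By \eqref{eq:growth} we can fix $L\geq2$ with $s(Lr)\geq2^{d+1}s(r)$ for all
$r\geq1$. Define $\eps$ by
\[
  3^d\eps=\min\bigl\{\pi(L),\,e^{-1}(5L)^{-2d}\bigr\}.
\]
For $r\leq L$ we have $Y_r\leq3^d\eps/\pi(L)\leq1$. It therefore suffices to
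show that the bound for $r$ implies the bound for $Lr$.

For $y\geq0$ we have $1-e^{-y/2}\leq\min\{1,y\}\leq\sqrt y$, that is,
$e^{y/2}\leq1+\sqrt{ye^y}$. Since $\EE Y_r\leq3^d\eps$ by \eqref{eq:theta}, the
Cauchy--Schwarz inequality and the bound for $r$ give
\[
  \log\EE e^{Y_r/2}\leq\bigl(\EE Y_r\cdot\EE e^{Y_r}\bigr)^{1/2}\leq(5L)^{-d}.
\]
An $Lr$-arm is an $r$-arm, so $Y_{Lr}\leq tN_r(\La_{Lr})$ with
$t:=\eps/(2^{d+1}s(r))$. For each $r$-tile $Q$, the variable $2^dtN_r(Q)$ has
the law of $Y_r/2$. By Lemma \ref{lemma:holder},
\[
  \log\EE e^{Y_{Lr}}\leq(5L)^d\log\EE e^{Y_r/2}\leq1. \qedhere
\]
\end{proof}

One more use of Lemma \ref{lemma:holder} gives a Chernoff bound.

\begin{cor}\label{cor:chernoff}
There are $K,c>0$, depending only on $d$, $C_1$ and $\alpha$, such that for all
$1\leq r\leq R$
\begin{gather}
  \EE\exp\Bigl(\frac{N_r(\La_R)}{Ks(r)}\Bigr)\leq\exp\bigl((8R/r)^d\bigr),
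  \label{eq:mgf}\\
  \PP\bigl(\eta R^d\pi(r)<N_r(\La_R)<|\La_R|\,\pi(r)\bigr)
  \geq1-2\exp\bigl(-c(R/r)^d\bigr).
  \label{eq:conc}
\end{gather}
\end{cor}

\begin{proof}
Write $N:=N_r(\La_R)$, $u:=R/r$ and $K:=2^d/\eps$, and let $|\lambda|\leq1$. The
exponential series shows that $e^{\lambda y}\leq1+\lambda y+\lambda^2e^y$ for
$y\geq0$. By Proposition \ref{prop:exp}, each of the variables
$Y=\eps N_r(Q\cap\La_R)/s(r)$ therefore satisfies
$\log\EE e^{\lambda Y}\leq\lambda\EE Y+e\lambda^2$. As $e\leq2^d$, Lemma
\ref{lemma:holder} with $t=\lambda/(Ks(r))$ yields
\[
  \EE\exp\Bigl(\lambda\,\frac{N-\EE N}{Ks(r)}\Bigr)
  \leq\exp\bigl(\lambda^2(5u)^d\bigr).
\]
Since $\EE N=|\La_R|\theta(r)\leq(3u)^ds(r)$, the case $\lambda=1$ gives
\eqref{eq:mgf}. Next take $\lambda=\pm\eta/(2\cdot5^dK)$. Since
$R^d\pi(r)=u^ds(r)$, Markov's inequality gives
\[
  \PP\bigl(|N-\EE N|\geq\eta R^d\pi(r)\bigr)\leq2e^{-cu^d},
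  \qquad c:=\frac{\eta^2}{4\cdot5^dK^2}.
\]
This implies \eqref{eq:conc}, by \eqref{eq:theta} and $|\La_R|\geq2R^d$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:arms}}

For both $\calC_n^{(1)}$ and $\calV_n$, part (b) follows from part (a). Indeed,
by \eqref{eq:decay} we can fix $L\geq1$ with $\pi(Lr)\leq3^{-d}\pi(r)$ for all
$r\geq1$. Then $n^d\pi(n/u)\geq|\La_n|\pi(Ln/u)$, and for $u\geq L$ we apply (a)
with $u/L$ in place of $u$. The range $u<L$ is covered by increasing $c_1$.

\subsection{Proof of Theorem \ref{thm:arms}}\label{ssec:arms}

For $1\leq r\leq n$ we have $|\calV_n|\leq N_r(\La_n)$. Hence \eqref{eq:conc}
with $R=n$ and $r=n/u$ proves (a) for $\calV_n$.

If $k\leq n^d$, take $r=n/\sqrt[d]{k}$. Using $x^k/k!\leq e^x$ and
\eqref{eq:mgf},
\[
  \EE\binom{|\calV_n|}{k}\leq\frac{\EE\bigl[N_r(\La_n)^k\bigr]}{k!}
  \leq(Ks(r))^ke^{8^dk}=\bigl(Ke^{8^d}n^d\pi(r)/k\bigr)^k .
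\]
If $k>n^d$, then $\pi(n/\sqrt[d]{k})=1$ and
$\binom{|\calV_n|}{k}\leq(e3^dn^d/k)^k$ holds deterministically. \qed

\subsection{Proof of the upper bound of Theorem \ref{thm:main}}
\label{ssec:upper}

Put $r:=n/u$, $r_j:=2^{-j}r$ and $T:=|\La_n|\pi(r)$. Then
$T\geq u^ds(r)\geq C_1u^d$ by \eqref{eq:growth}. Bounded values of $u$ are
covered by the choice of $c_1$, so we may assume that $T>5^d$.

Suppose that $\calC:=\calC_n^{(1)}$ has at least $T$ vertices. Since
$T>|\La_2|$, all of them have a $2$-arm. Let $j\geq0$ be the least integer such
that all of them have an $r_j$-arm. If $j=0$, then $N_r(\La_n)\geq T$, which has
probability at most $2e^{-cu^d}$ by \eqref{eq:conc}.

If $j\geq1$, some $v\in\calC$ has no $2r_j$-arm. Then $r_j>1$ and
$\calC\subseteq\La_{2r_j}(v)\subseteq\La_{3r_j}(z)$, where $z$ is the centre of
the $r_j$-tile containing $v$. Consequently, by \eqref{eq:growth},
\[
  N_{r_j}\bigl(\La_{3r_j}(z)\bigr)\geq T\geq C_12^{\beta j}u^ds(r_j).
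\]
Given $j$, there are at most $(5\cdot2^ju)^d$ choices of $z$. A union bound,
Markov's inequality and \eqref{eq:mgf} now give, with $b:=C_1/K$,
\[
  \PP\bigl(|\calC_n^{(1)}|\geq T\bigr)\leq2e^{-cu^d}
  +\sum_{j\geq1}(5\cdot2^ju)^d\exp\bigl(24^d-b\,2^{\beta j}u^d\bigr).
\]
As $2^{\beta j}u^d\geq(2^{\beta j}+u^d)/2$, the sum is at most a constant times
$u^de^{-bu^d/2}$. This proves (a). \qed

\subsection{Proof of the lower bound of Theorem \ref{thm:main}}
\label{ssec:lower}

Now $d=2$, so that $p_c=1/2$. We need the FKG inequality, which says that
increasing events are positively correlated \cite[Section 2.2]{Gri99}, and two
textbook consequences of the Russo--Seymour--Welsh theorem
\cite[Section 11.7]{Gri99}.

\begin{lemma}[RSW]\label{lemma:RSW}
There is $q>0$ such that, for every integer $m\geq1$, the annulus
$\La_{2m}\setminus\La_m$ contains an open circuit surrounding $\La_m$ with
probability at least $q$. Moreover, $\sup_{r\geq1}\pi(r,Lr)\to0$ as
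$L\to\infty$.
\end{lemma}

By independence $\pi(Lr)\leq\pi(r)\pi(r,Lr)$, so the second statement gives
\eqref{eq:decay}.

\begin{proof}[Proof of Theorem \ref{thm:main} (c)]
Fix $L\geq6$ so large that $2e^{-c(L/6)^2}\leq1/2$ and
$\pi(Lr/3)\leq\eta\pi(r)/4$ for all $r\geq1$. Put $m:=\lfloor n/(Lu)\rfloor$. If
$m=0$, then with probability at least $2^{-12n^2}\geq2^{-12L^2u^2}$ every edge
of $\La_n$ is open, and we are done. So let $m\geq1$, in which case
$Lu\leq n/m\leq2Lu$.

Let $\calD$ be the event that for every $z\in m\ZZ^2\cap\La_{n/2}$ there is an
open circuit in $\La_{2m}(z)\setminus\La_m(z)$ surrounding $\La_m(z)$. There are
at most $(3Lu)^2$ such points $z$, so $\PP(\calD)\geq q^{9L^2u^2}$ by FKG.

The circuits around two neighbouring points of $m\ZZ^2$ intersect. Indeed, their
interiors overlap, and neither encloses the other, because each leaves the box
of radius $2m$ containing the other. Hence on $\calD$ all the circuits belong to
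one cluster of $\La_n$. Every $v\in\La_{n/2}$ lies in one of the boxes
$\La_m(z)$, and a $3m$-arm from $v$ hits the corresponding circuit before
leaving $\La_{2m}(z)\subseteq\La_n$. Therefore
\[
  |\calC_n^{(1)}|\geq N_{3m}(\La_{n/2})\qquad\text{on }\calD .
\]

Since $n/u\geq Lm$, the choice of $L$ gives
$n^2\pi(n/u)\leq\eta(n/2)^2\pi(3m)$. By \eqref{eq:conc} with $R=n/2$ and $r=3m$,
the increasing event $\{N_{3m}(\La_{n/2})\geq n^2\pi(n/u)\}$ thus has
probability at least $1/2$. Intersecting it with $\calD$ and using FKG, we obtain
\[
  \PP\bigl(|\calC_n^{(1)}|\geq n^2\pi(n/u)\bigr)\geq\tfrac12\,q^{9L^2u^2}.
  \qedhere
\]
\end{proof}

\end{document}
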